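# Exact heavy neutrino spectra from a quark-lepton analogy

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine which right-handed neutrino masses the see-saw formula allows once the Dirac masses are fixed, as they are by a quark-lepton analogy. No expansion in mass ratios is used, so the results hold at level crossings too. For a given Dirac mixing, we find the exact set of heavy masses obtained by varying the Majorana phases. It consists of at most three bands, whose edges are roots of explicit cubic equations. For a free Dirac mixing, we prove that the determinant relation and eight inequalities are necessary and sufficient for a heavy spectrum to occur. Every allowed spectrum is obtained with real neutrino mass matrices. Both results extend to any number of generations.

PACS numbers: 12.15.Ff, 14.60.Pq, 14.60.St

&nbsp;

After the JUNO measurement [1], both neutrino squared mass differences are known to one percent or better, and the normal ordering is preferred [2]. The lightest mass and the two Majorana phases remain unknown. The see-saw mechanism [3] relates these quantities to the masses of three heavy neutrinos, but the relation can be inverted only if the Dirac mass matrix is known.

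A quark-lepton analogy supplies this matrix. It has two parts: the Dirac masses follow the up quark masses, and the Dirac mixing resembles $V_{CKM}$. On this basis Falcone [4] computed the heavy masses for two sets of real low-energy parameters and found a very strong hierarchy. Analytic formulas for general phases, at leading order in the Dirac mass ratios, were given in refs.[5,6]. They fail near the level crossings, which must be treated separately [5,7]. The recent analysis of ref.[8] also lets the Dirac mixing be arbitrary, and explores the spectrum through these formulas and random scans.

Here we find the allowed heavy masses exactly, both with and without an assumption on the Dirac mixing. We begin with the data and the see-saw formalism. We then treat a given Dirac mixing and a free one, compare with earlier work, and close with the case of $n$ generations.

We write the lepton mixing matrix $U$ in the standard parametrization, without Majorana phases. For numerical examples we take the best fit of ref.[2] for normal ordering,

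$$
\begin{gathered}
s_{12}^2=0.3047,\quad s_{13}^2=0.02218,\quad s_{23}^2=0.4908,\quad \delta=1.186\,\pi,\\
\Delta m^2_{21}=7.465\times10^{-5}\ {\rm eV}^2,\quad \Delta m^2_{31}=2.509\times10^{-3}\ {\rm eV}^2 .
\end{gathered}\tag{1}
$$

The proofs depend neither on these values nor on the ordering.

Up to an irrelevant sign, the see-saw formula is

$$
M_L=M_\nu M_R^{-1}M_\nu^T , \tag{2}
$$

where $M_\nu$ is the Dirac matrix and $M_L$, $M_R$ are complex symmetric. We take all three at a common scale, and "exact" always means exact within Eqn.(2). The singular values of $M_\nu$, $M_L$, $M_R$ are called $d_i$, $m_i$, $M_i$. Each list is positive and in increasing order. The determinant of Eqn.(2) gives

$$
M_1M_2M_3=\frac{(d_1d_2d_3)^2}{m_1m_2m_3}\equiv M_0^3 . \tag{3}
$$

Choose the basis where $M_\nu=D={\rm diag}(d_i)$, and let $V_D$ be the leptonic counterpart of $V_{CKM}$. Then $M_L=W\Phi^*mW^T$, where $W=V_DU$, $m={\rm diag}(m_i)$, and the diagonal unitary matrix $\Phi$ contains the Majorana phases. Therefore

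$$
M_R=F\,\Phi\,F^T,\qquad F=D\,W^*m^{-1/2}. \tag{4}
$$

We first keep $D$, $W$, $m$ fixed and vary $\Phi$. The number $n$ of generations is arbitrary. For each diagonal matrix $\eta$ with entries $\pm1$, define the auxiliary Hermitian matrix

$$
H_\eta=F\,\eta\,F^\dagger . \tag{5}
$$

Let $a_\eta$ be the largest modulus of its negative eigenvalues, with $a_\eta=0$ if there are none. Let $b_\eta$ be its smallest positive eigenvalue, with $b_\eta=\infty$ if there are none.

**Result 1.** *A number $\Lambda>0$ is a heavy mass for some choice of Majorana phases if and only if no $\eta$ satisfies $a_\eta<\Lambda<b_\eta$. If $a_\eta<b_\eta$ and $\eta$ has $p$ plus signs, then*

$$
\max_\Phi M_{n-p}=a_\eta\quad(p<n),\qquad \min_\Phi M_{n-p+1}=b_\eta\quad(p>0). \tag{6}
$$

The proof has four steps.

(i) We eliminate the phases. By the Takagi factorization [9], $\Lambda$ is a singular value of $M_R$ if and only if $M_Rx^*=\Lambda x$ for some $x\ne0$. Putting $x=Fw$ and $G=F^\dagger F>0$, this reads $\Phi\,(Gw)^*=\Lambda w$. A suitable $\Phi$ exists exactly when $|(Gw)_j|=\Lambda|w_j|$ for all $j$. Now set

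$$
C=(G-\Lambda)(G+\Lambda)^{-1},\qquad v=(G+\Lambda)w . \tag{7}
$$

The matrix $C$ is Hermitian, and ${\rm Re}[v_j^*(Cv)_j]=|(Gw)_j|^2-\Lambda^2|w_j|^2$. So $\Lambda$ occurs as a heavy mass if and only if the system

$$
{\rm Re}\,[v_j^*(Cv)_j]=0,\qquad j=1,\dots,n, \tag{8}
$$

has a solution $v\neq0$.

(ii) Write $C_S$ for the principal submatrix on an index set $S$, and $\bar S$ for the complement of $S$. We claim that Eqn.(8) has no nonzero solution if and only if, for some $S$,

$$
C_S>0,\qquad C_{\bar S}<0 . \tag{9}
$$

Assume Eqn.(9), and add Eqns.(8) with sign $+$ on $S$ and $-$ on $\bar S$. The mixed terms cancel, leaving $v_S^\dagger C_Sv_S-v_{\bar S}^\dagger C_{\bar S}v_{\bar S}=0$. Hence $v=0$.

Conversely, assume that there is no nonzero solution. Every principal submatrix is then invertible, because a null vector, completed with zeros, would be a solution. Let $S=\{j:C_{jj}>0\}$. If $C_S$ is not positive definite, take a minimal $I\subset S$ for which $C_I$ is not. Then $I$ contains two distinct indices $j,k$, the proper principal minors of $C_I$ are positive, and $\det C_I<0$.

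Take $v=0$ outside $I$, and fix $v_l$ for $l\in I\setminus\{j,k\}$ by requiring $(Cv)_l=0$. The pair $(Cv)_j,(Cv)_k$ is then obtained from $v_j,v_k$ through the Schur complement

$$
\begin{pmatrix} r&z\\ z^*&s\end{pmatrix},\qquad r>0,\quad s>0,\quad rs-|z|^2<0 . \tag{10}
$$

The signs follow because these three quantities are ratios of principal minors. For $v_j=\sqrt s$ and $v_k=\sqrt r\,e^{i\theta}$, both remaining equations become ${\rm Re}(ze^{i\theta})=-\sqrt{rs}$. This has a solution, which is a contradiction. Thus $C_S>0$, and the same argument for $-C$ gives $C_{\bar S}<0$.

(iii) We translate Eqn.(9). Let $E$ be the projector on $S$ and $\eta=2E-1$. For any $Q>0$, the conditions $(Q^{-1})_S<1$ and $E<Q$ are equivalent, since both say $\|Q^{-1/2}E\|<1$. We apply this on $S$ to $1-C=2\Lambda(G+\Lambda)^{-1}$, and on $\bar S$ to $1+C=2(1+\Lambda G^{-1})^{-1}$:

$$
\begin{aligned}
C_S>0&\iff G>\Lambda\eta\iff 1>\Lambda H_\eta^{-1}\iff\Lambda<b_\eta,\\
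C_{\bar S}<0&\iff \Lambda G^{-1}+\eta>0\iff\Lambda+H_\eta>0\iff\Lambda>a_\eta .
\end{aligned}\tag{11}
$$

This proves the first statement.

(iv) We count the masses above a point $\Lambda$ of the gap $(a_\eta,b_\eta)$. By polar decomposition, the $M_i$ depend only on $G$ and $\Phi$. Move $C$ along a straight line to $\eta/2$. This preserves Eqn.(9) and $-1<C<1$, so $G=\Lambda(1+C)(1-C)^{-1}$ stays positive and no mass crosses $\Lambda$. At the end $p$ masses equal $3\Lambda$ and the others equal $\Lambda/3$. Hence $M_{n-p}\le a_\eta$ and $M_{n-p+1}\ge b_\eta$ for all $\Phi$.

Finally, the diagonal of $C$ determines $S$, so the gaps of different $\eta$ are disjoint open intervals. An endpoint of one gap therefore lies in no gap, and is attained if it is positive and finite. This gives Eqn.(6) and completes the proof.

For three generations, the choices $\eta=\pm1$ show that $\min M_1$ and $\max M_3$ are the extreme eigenvalues of $FF^\dagger$. Every value between them occurs, apart from at most two gaps. All band edges are moduli of roots of

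$$
\lambda^3-T_\eta\lambda^2+\eta_1\eta_2\eta_3\,M_0^3\,(T'_\eta\lambda-1)=0, \tag{12}
$$

where

$$
T_\eta={\rm tr}\,H_\eta=\sum_{j,i}\eta_i\frac{d_j^2}{m_i}|W_{ji}|^2,\qquad
T'_\eta={\rm tr}\,H_\eta^{-1}=\sum_{j,i}\eta_i\frac{m_i}{d_j^2}|W_{ji}|^2 . \tag{13}
$$

Only the moduli of the elements of $W$ enter.

The smallest root has modulus at most $M_0$ and the largest at least $M_0$, which gives a quick test. With one plus sign, the gap is open if $T_\eta>0$ and absent if $T_\eta<-M_0$. With two plus signs, it is open if $T'_\eta<0$ and absent if $T'_\eta>1/M_0$.

At leading order in the Dirac mass ratios the roots are

$$
\frac{d_1^2}{y_\eta},\qquad \frac{\eta_1\eta_2\eta_3\,d_2^2\,y_\eta}{m_1m_2m_3\,x_\eta},\qquad d_3^2\,x_\eta, \tag{14}
$$

provided that $x_\eta=\sum_i\eta_i|W_{3i}|^2/m_i$ and $y_\eta=\sum_i\eta_im_i|W_{1i}|^2$ do not vanish.

As an illustration we take the Dirac masses of ref.[4],

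$$
(d_1,d_2,d_3)=(0.00136,\ 0.394,\ 105)\ {\rm GeV}. \tag{15}
$$

We also take its real $V_D$, in the standard parametrization with $s^D_{12}=0.069$ and $s^D_{23}=0.079$, dropping the tiny 1-3 angle. Eqn.(1) then gives

$$
|W_{1i}|^2\simeq(0.6407,\ 0.3468,\ 0.0125),\qquad |W_{3i}|^2\simeq(0.2412,\ 0.3388,\ 0.4201). \tag{16}
$$

The bands, in GeV, are listed below. For these edges the roots are widely separated, and we evaluate them with Eqn.(14).

| $m_1$ (meV) | first band | second band | third band |
|---|---|---|---|
| 0.22 | $M_1$: $4.9\times10^5$ to $8.3\times10^5$ | $M_2$: $3.4\times10^9$ to $5.4\times10^9$ | $M_3$: $1.2\times10^{16}$ to $1.3\times10^{16}$ |
| 3 | $M_1$: $3.2\times10^5$ to $3.0\times10^6$ | $M_2$: $1.4\times10^9$ to $6.1\times10^9$ | $M_3$: $3.9\times10^{14}$ to $1.4\times10^{15}$ |
| 5 | $M_{1,2}$: $2.5\times10^5$ to $9.2\times10^9$ | $M_3$: $6.6\times10^{13}$ to $1.0\times10^{15}$ | none |
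| 6.5 | $M_{1,2,3}$: $2.2\times10^5$ to $8.5\times10^{14}$ | none | none |

The first line has the value of $m_1$ used in ref.[4] for the MSW solution. There, no choice of Majorana phases weakens the hierarchy appreciably. When two bands merge, Result 1 gives their union, but not the separate endpoints inside it.

Now we keep only the analogy between the masses and leave $V_D$ free. Any $W$ is then compatible with the measured $U$, by taking $V_D=WU^\dagger$. In this case we can describe the three heavy masses jointly.

**Result 2.** *For three generations, Eqn.(2) has a solution with masses $d_i$, $m_i$, $M_i$ if and only if Eqn.(3) holds and*

$$
d_1^2\ \le\ m_1M_3,\ \ m_2M_2,\ \ m_3M_1\ \le\ d_3^2,\qquad m_1M_1\le d_2^2\le m_3M_3 . \tag{17}
$$

*The matrices can then be chosen real, with eigenvalues $(m_1,-m_2,m_3)$ for $M_L$ and $(M_1,-M_2,M_3)$ for $M_R$.*

Necessity follows from the standard inequality $s_{i+j-1}(AB)\le s_i(A)s_j(B)$ for singular values in decreasing order [9]. Applied to $M_R=M_\nu^TM_L^{-1}M_\nu$, it gives $M_{4-i}\le d_3^2/m_i$ and $M_1\le d_2^2/m_1$. Applied to $M_R^{-1}$, it gives the other four inequalities.

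For sufficiency we reduce the problem to one about sums of matrices. The reduction holds for any $n$. Put

$$
\alpha_i=\ln d_i,\quad \mu_i=\ln m_i,\quad \rho_i=\ln M_i,\qquad 2\sum\alpha_i=\sum\mu_i+\sum\rho_i . \tag{18}
$$

We call the masses *generic* if each list has distinct entries and there is no relation

$$
\sum_{I_1}\alpha_i+\sum_{I_2}\alpha_i=\sum_{I_3}\mu_i+\sum_{I_4}\rho_i \tag{19}
$$

among index sets of a common size between $1$ and $n-1$. This excludes finitely many hyperplanes.

**Lemma.** *Let the masses be generic. Let $A,B,J$ be real symmetric, with $J^2=1$ and $JB=BJ$. Suppose that $A$, $B$ and*

$$
X=A+JAJ+B \tag{20}
$$

*have eigenvalues $\alpha_i$, $-\mu_i$ and $\rho_i$. Let $\epsilon_k$ be the eigenvalue of $J$ on the $k$-th eigenvector of $X$. Then Eqn.(2) has a real solution with Dirac masses $d_i$, with $M_L=Je^{-B}$, and with eigenvalues $\epsilon_kM_k$ for $M_R$.*

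To prove it, fix $B,J$ and let $A$ range over the compact manifold of real symmetric matrices with eigenvalues $\alpha_i$. Define

$$
R_t=e^{tA}Je^{tB}e^{tA},\qquad X_t=\frac1{2t}\ln R_t^2,\qquad J_t=R_t\,e^{-tX_t}. \tag{21}
$$

Since $R_t^2=1+2t(A+JAJ+B)+O(t^2)$, the commuting matrices $X_t$ and $J_t$ are smooth in $(t,A)$ also at $t=0$. There they equal $A+JAJ+B$ and $J$. Moreover $J_t^2=1$.

Consider the set of $t\in[0,1]$ for which some $A$ gives $X_t$ the eigenvalues $\rho_k$, with $J_t=\epsilon_k$ on the corresponding unit eigenvectors $u_k$. This set contains $0$, and it is closed by compactness. If it is also open, it contains $1$, and then $M_\nu=e^A$, $M_R=R_1$ is the required solution.

The trace of $X_t$ is constant and the signs $\epsilon_k$ are locally constant. By the implicit function theorem, the set is therefore open if the variations $\delta A=[\Omega,A]$, with $\Omega$ real antisymmetric, produce all $\delta\rho_k$ of zero sum. Suppose they do not. Then $\sum c_k\,\delta\rho_k=0$ for all $\Omega$, with real $c_k$ not all equal. Put $K=\sum c_ku_ku_k^T$.

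For $t>0$, write $P=e^{tA}$ and $Z=\Omega-P\Omega P^{-1}$. We have $\delta R_t=ZR_t+R_tZ^T$, hence $t\,\delta\rho_k=2u_k^TZu_k$ and

$$
0=t\sum_k c_k\,\delta\rho_k=-2\,{\rm tr}\,(P^{-1}KP\,\Omega). \tag{22}
$$

So $P^{-1}KP$ is symmetric, which means that $K$ commutes with $P^2$ and hence with $A$. As $K$ commutes with $R_t$, it commutes with $(P^{-1}R_tP^{-1})^2=e^{2tB}$ and hence with $B$. The modulus of the determinant of $R_t$ on an eigenspace of $K$ now gives a relation (19).

For $t=0$ we have $Ju_k=\pm u_k$, so $\sum c_k\,\delta\rho_k=2\,{\rm tr}(\Omega[A,K])$ and again $[A,K]=0$. As $K$ commutes with $J$ and $X_0$, it commutes with $B$. The trace of Eqn.(20) on an eigenspace of $K$ gives a relation (19). Both cases contradict genericity, and the Lemma is proved.

We now solve Eqn.(20) for $n=3$, assuming Eqns.(3),(17). Take $J={\rm diag}(1,-1,1)$ and $B=-{\rm diag}(\mu_1,\mu_2,\mu_3)$. If a hat denotes the block of indices 1 and 3, we need

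$$
2\hat A=\hat X+{\rm diag}(\mu_1,\mu_3),\qquad 2A_{22}=\mu_2+\rho_2 , \tag{23}
$$

where $\hat X$ has eigenvalues $\rho_1,\rho_3$. Let $\tau=\mu_1+\mu_3+\rho_1+\rho_3$, and call $\xi\ge\tau-\xi$ the eigenvalues of $2\hat A$. As $\hat X$ is rotated between its two diagonal forms, $\xi$ takes every value in

$$
{\cal I}_1=[\max(\mu_1+\rho_3,\ \mu_3+\rho_1),\ \mu_3+\rho_3]. \tag{24}
$$

A real symmetric $2\times2$ matrix can be bordered to a real symmetric matrix with eigenvalues $\alpha_1,\alpha_2,\alpha_3$ if and only if its eigenvalues interlace these [10]. For $\hat A$, this means that $\xi$ lies in both

$$
{\cal I}_2=[2\alpha_2,\ 2\alpha_3],\qquad {\cal I}_3=[\tau-2\alpha_2,\ \tau-2\alpha_1]. \tag{25}
$$

The second of Eqns.(23) then follows from the trace.

Three intervals have a common point as soon as they meet in pairs. Using Eqn.(18), the conditions for this are

$$
\begin{aligned}
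{\cal I}_1\cap{\cal I}_2:&\quad \max(\mu_1+\rho_3,\ \mu_3+\rho_1)\le2\alpha_3,\qquad 2\alpha_2\le\mu_3+\rho_3,\\
{\cal I}_1\cap{\cal I}_3:&\quad \min(\mu_1+\rho_3,\ \mu_3+\rho_1)\ge2\alpha_1,\qquad \mu_1+\rho_1\le2\alpha_2,\\
{\cal I}_2\cap{\cal I}_3:&\quad 2\alpha_1\le\mu_2+\rho_2\le2\alpha_3 .
\end{aligned}\tag{26}
$$

These are precisely Eqns.(17). The Lemma thus gives Result 2 for generic masses, with $\epsilon=(1,-1,1)$.

In logarithmic variables, Eqns.(17) and the ordering define a convex cone inside the hyperplane (18). This cone has the interior point $\alpha=(-5,0,5)$, $\mu=(-1,0,1)$, $\rho=(-2,0,2)$, so generic points are dense in it. Matrices with converging singular values have a converging subsequence, and Result 2 follows for all masses.

As an application, $M_3\ge M_0$ always holds, and Result 2 shows that equality is possible exactly when

$$
\max\left(\frac{d_1^2}{m_1},\frac{d_2^2}{m_3}\right)\le M_0\le\min\left(\frac{d_2^2}{m_1},\frac{d_3^2}{m_3}\right). \tag{27}
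$$

For Eqn.(15) and $m_1=0.22$ meV this is satisfied. By convexity, $M_3$ then takes every value from $M_0=3.2\times10^{10}$ GeV to $d_3^2/m_1=5.0\times10^{16}$ GeV. The narrow band in the first line of the table is therefore enforced by the assumption on $V_D$.

We can now compare with earlier work. The formulas of refs.[5,6,8] are $M_1\simeq d_1^2/|(M_L)_{11}|$ and $M_3\simeq d_3^2|(M_L^{-1})_{33}|$. Their extremes over the phases follow from the triangle inequality, as for the effective mass in double beta decay [11]. The closing of such triangles is the leading-order condition for the crossings of refs.[5,7]. Eqn.(14) reproduces this limit. Result 1 needs no hierarchy, remains valid where those matrix elements vanish, and gives the exact point $a_\eta=b_\eta$ at which a gap closes.

For free mixing, necessary inequalities were obtained in refs.[12,13]. Ref.[12] also gives exact results for two generations, and degenerate heavy neutrinos with up-like Dirac masses were studied in ref.[14]. To our knowledge, no necessary and sufficient set of conditions was known for three or more generations. Result 2 agrees with the finding of ref.[8] that compact spectra require fine-tuning, since it decides whether a spectrum is possible and says nothing on how likely it is.

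Several of our tools come from elsewhere. Maximizing over diagonal phases is the subject of Doyle's structured singular value, and matrices obeying Eqn.(9) are called quasi-definite [15]. The passage from products to sums is known for independent factors [16], whereas in Eqn.(2) the outer factors are transposes of each other and the middle one is symmetric. The splitting of critical configurations into blocks is a standard argument in Horn's problem [17,18]. Additive problems with two equal spectra appear in ref.[19].

A last remark concerns $n$ generations with free Dirac mixing. For $I=\{i_1<\dots<i_r\}$, let $\sigma_I$ be the Schubert class of the partition $(i_r-r,\dots,i_1-1)$ in the Grassmannian of $r$-planes in ${\mathbb C}^n$.

**Result 3.** *Eqn.(2) has a solution with given masses if and only if the determinant relation (18) holds and*

$$
\prod_{i\in I_3}m_i\prod_{i\in I_4}M_i\le\prod_{i\in I_1}d_{n+1-i}\prod_{i\in I_2}d_{n+1-i} \tag{28}
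$$

*for all sets of a common size $r<n$ with $\sigma_{I_1}\sigma_{I_2}\sigma_{I_3}\sigma_{I_4}\ne0$. A real solution then exists.*

We use three known theorems. The lists $\lambda^{(1)},\dots,\lambda^{(4)}$ below are real and decreasing.

(a) Four Hermitian matrices with spectra $\lambda^{(s)}$ and zero sum exist if and only if the total trace vanishes and $\sum_s\sum_{i\in I_s}\lambda_i^{(s)}\ge0$ whenever $\prod_s\sigma_{I_s}\neq0$ [17].

(b) They exist if and only if there are four complex matrices with singular values $e^{\lambda_i^{(s)}}$ and unit product [16].

(c) Any three spectra that occur for two Hermitian matrices and their sum also occur for real symmetric ones [17].

Necessity follows from (a) and (b), applied to $M_\nu^TM_L^{-1}M_\nu M_R^{-1}=1$. Conversely, (a) provides Hermitian matrices with

$$
X=A+A'+B, \tag{29}
$$

where $A,A',B,X$ have spectra $\alpha,\alpha,-\mu,\rho$. We have to bring this to the real form (20).

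The convex cone defined by Eqn.(28) has interior points in the hyperplane (18). Indeed, for distinct $\mu_i$ and widely spaced $\alpha_i$, diagonal matrices give $\rho_i=2\alpha_i-\mu_{\pi(i)}$ for every permutation $\pi$, and these points affinely span all $\rho$ with the right sum. By the limiting argument used above, it is enough to treat generic rational $\alpha,\mu,\rho$. Since Eqns.(20),(29) are linear, we may rescale the spectra to integers while solving them.

By genericity, only scalars commute with all of $A,A',B,X$. So $PU(n)$ acts freely on the solutions of Eqn.(29). By the Kempf-Ness theorem, the quotient is the geometric invariant theory quotient of a product of four flag varieties [18], and here it is a smooth projective variety. It is the image of an open subset of a rational variety, so it has no nonzero holomorphic $q$-forms for $q>0$.

The exchange $A\leftrightarrow A'$ acts holomorphically on this quotient, and its holomorphic Lefschetz number is therefore $1$. A holomorphic map without fixed points has holomorphic Lefschetz number $0$ [20], so there is a fixed point. This means that, for some solution, a unitary $J$ exchanges $A$ with $A'$ by conjugation and commutes with $B$ and $X$. Then $J^2$ is a scalar, which we normalize to $1$. We have obtained Eqn.(20) with Hermitian matrices.

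It remains to make them real. With $J$ diagonal, Eqn.(20) says $X_\pm=2A_\pm+B_\pm$ for the two diagonal blocks. By (c), these blocks can be replaced by real ones with the same spectra. We must complete the new $A_\pm$ to a real matrix with spectrum $\alpha$.

Shift the original $A$ by a constant so that it is positive, and write it as $Q^\dagger Q$, with the columns of $Q=(Q_+,Q_-)$ split according to $J$. Then $QQ^\dagger=Q_+Q_+^\dagger+Q_-Q_-^\dagger$ has the spectrum of $A$, and the two terms have the spectra of $A_\pm$ completed with zeros. By (c), real $Q_\pm$ with these properties exist. Multiplying them on the right by orthogonal matrices, we make $Q_\pm^TQ_\pm$ equal to the shifted real blocks. Then $Q^TQ$, with the shift removed, is the required matrix. The Lemma now gives a real solution of Eqn.(2), and Result 3 is proved.

To summarize, with a given Dirac mixing the heavy masses fill bands whose edges are fixed by Eqn.(12). With a free Dirac mixing the possible spectra are exactly those obeying Eqns.(3),(17), and CP violation in the neutrino mass matrices does not enlarge this set. These conditions use no hierarchy, so they can test any type I see-saw model with equal numbers of light and heavy neutrinos that predicts nonzero Dirac masses.

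&nbsp;
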